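\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ph}{\varphi}\newcommand{\eps}{\varepsilon}
\newcommand{\bv}{\boldsymbol v}\newcommand{\bw}{\boldsymbol w}
\newcommand{\by}{\boldsymbol y}\newcommand{\bz}{\boldsymbol z}
\newcommand{\mm}{\mathbf m}\newcommand{\X}{\mathbf X}\newcommand{\D}{\mathbf D}
\newcommand{\dt}{\partial_t}\newcommand{\ds}{\partial_s}\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\iO}{\int_\Omega}\newcommand{\iG}{\int_\Gamma}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\CH}{\mathcal H}\newcommand{\CV}{\mathcal V}
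\newcommand{\CA}{\mathcal A}\newcommand{\CB}{\mathcal B}\newcommand{\CF}{\mathcal F}
\newcommand{\CL}{\mathcal L}\newcommand{\CM}{\mathcal M}
\newcommand{\CY}{\mathcal Y}\newcommand{\CZ}{\mathcal Z}
\newcommand{\Hs}{\mathbf H_\sigma}\newcommand{\Vs}{\mathbf V_\sigma}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1.}\quad}

\title{\bfseries Two-phase flows with moving contact lines:\\ global regularity and uniqueness for a\\ Navier--Stokes--Cahn--Hilliard model in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Navier--Stokes--Cahn--Hilliard system with the moving contact line conditions of Qian, Wang and Sheng, in the form with surface diffusion for which global weak solutions are known. The domain is two-dimensional, the viscosity and the friction depend on the phase-field, and the bulk potential is logarithmic or of double-obstacle type. No compatibility between the bulk and wall potentials is required. For arbitrary densities, we first prove that regular data of any size generate a unique global strong solution, and that finite-energy data generate a solution which is strong at all positive times. For matched densities, we then prove that weak solutions are unique. The proofs do not use separation from the pure phases. They rest on an estimate for tangential derivatives of the velocity and a corrected momentum measured by a time-dependent Brinkman operator.

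\smallskip\noindent\textbf{Keywords:} two-phase flows, moving contact lines, generalized Navier boundary condition, singular potentials, strong solutions, uniqueness.

\smallskip\noindent\textbf{Mathematics Subject Classification:} 35A02, 35B65, 35K61, 35Q35, 76D03, 76T06.
\end{abstract}

\section{Introduction}

When the interface between two viscous fluids moves along a solid wall, the no-slip condition produces a non-integrable stress at the contact line \cite{HS}. Diffuse-interface models avoid this singularity by describing the fluids through a phase-field with values in $[-1,1]$. The standard examples are the Model~H for matched densities and its extension to unmatched densities by Abels, Garcke and Gr\"un \cite{AGG}. Under no-slip and Neumann conditions, their two-dimensional theory is well developed. Weak solutions of the Model~H are unique \cite{GMT}, and global strong solutions exist for arbitrary densities \cite{AGGi,GOW}.

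These boundary conditions fix the contact angle at ninety degrees and forbid slip. Qian, Wang and Sheng \cite{QWS} replaced them by a relaxation law for the phase-field at the wall and a \emph{generalized Navier boundary condition}. Including surface diffusion, as in \cite{GGM,GGW}, one obtains the system
\begin{subequations}\label{SYS}
\begin{alignat}{2}
&\dt(\rho(\ph)\bv)+\dv(\bv\otimes\mm)-\dv(2\nu(\ph)\D\bv)+\nabla p=\mu\nabla\ph,\quad \dv\bv=0&\quad&\text{in }Q,\label{S1}\\
&\dt\ph+\bv\cdot\nabla\ph=\Delta\mu,\qquad \mu=-\Delta\ph+F'(\ph)&&\text{in }Q,\label{S2}\\
&\dt\psi+v_\tau\ds\psi=-\theta,\qquad \theta=-\ds^2\psi+G'(\psi)+\dn\ph&&\text{on }\Sigma,\label{S3}\\
&\ph=\psi,\qquad \dn\mu=0,\qquad \bv\cdot\mathbf n=0&&\text{on }\Sigma,\label{S4}\\
&2\nu(\ph)(\D\bv\,\mathbf n)\cdot\boldsymbol\tau+\gamma(\psi)v_\tau=\theta\,\ds\psi&&\text{on }\Sigma,\label{S5}\\
&(\bv,\ph,\psi)(0)=(\bv_0,\ph_0,\psi_0).
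\end{alignat}
\end{subequations}
Here $\Omega\subset\mathbb R^2$ has boundary $\Gamma$, $Q=\Omega\times(0,T)$ and $\Sigma=\Gamma\times(0,T)$. The outer normal is $\mathbf n$, the tangent is $\boldsymbol\tau=(-n_2,n_1)$, $\ds$ is the derivative along $\boldsymbol\tau$, and $v_\tau=\bv\cdot\boldsymbol\tau$. The unknowns are the velocity $\bv$, with symmetric gradient $\D\bv$, the pressure $p$, the phase-fields $\Phi=(\ph,\psi)$ and the chemical potentials $\Theta=(\mu,\theta)$. If $\rho_\pm$ are the densities of the two fluids, then
\[
\rho(\ph)=\alpha+\kappa\ph,\qquad \mm=\rho(\ph)\bv-\kappa\nabla\mu,\qquad \alpha=\tfrac12(\rho_++\rho_-),\quad\kappa=\tfrac12(\rho_+-\rho_-),
\]
so that $\dt\rho+\dv\mm=0$. The remaining physical constants are normalized to one. With the free energy
\[
E(\Phi)=\iO\Big(\frac12|\nabla\ph|^2+F(\ph)\Big)+\iG\Big(\frac12|\ds\psi|^2+G(\psi)\Big),
\]
regular solutions obey
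\begin{equation}\label{LAW}
\ddt\Big(\frac12\iO\rho|\bv|^2+E(\Phi)\Big)+\iO\big(2\nu|\D\bv|^2+|\nabla\mu|^2\big)+\iG\big(\gamma v_\tau^2+\theta^2\big)=0.
\end{equation}

Global weak solutions of \eqref{SYS} were constructed by Gal, Grasselli and Miranville \cite{GGM} for $\kappa=0$, and by Gal, Grasselli and Wu \cite{GGW} for general densities. To our knowledge, their uniqueness and the existence of global strong solutions for large data have remained open, even in two dimensions and for $\kappa=0$; compare the discussions in \cite{GK,CKSS}.

Stronger results are available for related problems. Giorgini and Knopf \cite{GK} proved two-dimensional uniqueness for matched densities and regular potentials when \eqref{S3} is replaced by a fourth-order equation. Quasi-strong solutions have been obtained after a Voigt regularization of related systems \cite{GGP,KLW}. Stange \cite{St} constructed global strong solutions in two dimensions for a model with an incompressible surface fluid, in which $v_\tau$ is constant along each component of $\Gamma$. Without surface diffusion, there are local or perturbative results for regular potentials \cite{DLLY,LYY}.

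Two difficulties are specific to \eqref{SYS}.
\begin{enumerate}[label=(D\arabic*)]
\item Higher-order estimates for \eqref{S3} involve $\ds v_\tau$, which the energy does not control. Moreover, Galerkin velocities built from Stokes eigenfunctions cannot stay bounded in $L^2(0,T;H^2)$ in general, because \eqref{S5} is inhomogeneous.
\item For a singular bulk potential and a smooth wall energy, the phase-field may reach $\pm1$ at the wall \cite{MZ}. Monotonicity then controls the difference of two phase-fields only in a low norm. The matching norm for the velocities is negative and does not control their traces, which appear in \eqref{S3}.
\end{enumerate}

\paragraph{Goals and novelties of this paper.}
Our approximation scheme is adapted from that of Colli, Knopf, Schimperna and Signori \cite{CKSS} for a Cahn--Hilliard--Brinkman system. They discretize only the phase-field equations, after relaxing the trace relation to a Robin condition (see also \cite{CFL,KLam}) and the potentials to their Moreau--Yosida regularizations. The velocity comes from an exactly solved Brinkman problem with slip. Our contributions are the following.
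\begin{enumerate}[label=\textbf{(\Roman*)}]
\item We construct global strong solutions for arbitrary densities (Theorem~\ref{T1}). The Robin scheme solves the phase-field subsystem for a given velocity, and the momentum equation is solved exactly. To overcome (D1), we combine an estimate for the material derivative of $\Phi$, which extends an argument of Abels, Garcke and Giorgini \cite{AGGi} to slipping fluids, with an estimate for tangential derivatives of $\bv$. Such derivatives are a familiar tool for Navier conditions; see, e.g., \cite{MR}.
\item For finite-energy data, we obtain a solution that is strong at positive times (Theorem~\ref{T2}).
\item We prove uniqueness of weak solutions for matched densities (Theorem~\ref{T3}), and of strong solutions for all densities. As in Giorgini, Miranville and Temam \cite{GMT}, we use a dual norm for the velocity and Osgood's lemma. To overcome (D2), we correct the difference of the momenta so that the differences of the chemical potentials drop out of its equation. We measure it by a Brinkman operator with time-dependent permeability and friction, and \emph{subtract} the result from the usual functional. The uncontrolled trace term then cancels exactly.
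\end{enumerate}
We do not settle uniqueness of merely weak solutions for $\kappa\ne0$. Our proofs also use the dimension and the surface diffusion in an essential way.

\section{Preliminaries and main results}

\subsection{Notation}
The norms of $L^2(\Omega)$ and $L^2(\Gamma)$ are $\n\cdot$ and $\n\cdot_\Gamma$. Other norms are taken over the set on which the function is defined, and $\langle\ph\rangle$ is the mean over $\Omega$. We put
\begin{gather*}
\CH=L^2(\Omega)\times L^2(\Gamma),\qquad \CV=H^1(\Omega)\times H^1(\Gamma),\qquad \CV_0=\{(\ph,\psi)\in\CV:\ph|_\Gamma=\psi\},\\
\Hs=\{\bz\in L^2(\Omega)^2:\dv\bz=0,\ \bz\cdot\mathbf n=0\},\qquad \Vs=\Hs\cap H^1(\Omega)^2,
\end{gather*}
and denote by $\mathbb P$ the orthogonal projection onto $\Hs$. With $\mathcal N$ the inverse of the Neumann operator $-\Delta$ on mean-free functions, we set $\n\Phi_*^2=\n{\nabla\mathcal N\ph}^2+\n\psi_\Gamma^2$ whenever $\langle\ph\rangle=0$. We fix a smooth solenoidal field $\X$ on $\overline\Omega$ with $\X=\boldsymbol\tau$ on $\Gamma$, namely the rotated gradient of a smoothed distance function. We further write
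\begin{gather*}
\CB_\Phi(\bv,\bz)=\iO2\nu(\ph)\D\bv:\D\bz+\iG\gamma(\psi)v_\tau z_\tau,\qquad
\CF(\bz)=-\iO\ph\nabla\mu\cdot\bz+\iG\theta\,\ds\psi\,z_\tau,\\
P=\n{\nabla\mu}^2+\n\theta_\Gamma^2,\qquad d=(1+P)^{1/2},\qquad h=\big(\n{\Delta\mu}_{H^1}^2+\n\theta_{H^1}^2\big)^{1/2}.
\end{gather*}
For $A,B\ge0$, let $R(A,B)=A^2+A^{1/2}B^{3/2}$. This quantity dominates $AB$ and $A^{3/2}B^{1/2}$, and $R(A,B)\le\delta B^2+C_\delta A^2$ for every $\delta>0$. Differential inequalities in time are understood in the sense of distributions.

\subsection{General assumptions}
The following assumptions hold throughout.
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item $\Omega\subset\mathbb R^2$ is open, bounded and connected, $\Gamma$ is smooth, and $T>0$ is arbitrary.
\item $\rho_\pm>0$, and $\nu,\gamma\in C^1([-1,1])$ are positive.
\item $F=\hat\beta+\hat\pi$ and $G=\hat\beta_\Gamma+\hat\pi_\Gamma$, where $\hat\pi,\hat\pi_\Gamma\in C^2([-1,1])$ are extended to $C_c^2(\mathbb R)$ and have derivatives $\pi,\pi_\Gamma$. Each of $\hat\beta,\hat\beta_\Gamma$ is $+\infty$ outside $[-1,1]$ and equals
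\[
\tfrac\vartheta2\big[(1+r)\ln(1+r)+(1-r)\ln(1-r)\big]
\]
on $[-1,1]$, with its own constant $\vartheta\ge0$.
\end{enumerate}
The value $\vartheta=0$ covers the double-obstacle potential and all smooth wall energies.

\subsection{Preliminaries}
By Korn's inequality \cite[Lemma~2.1]{CKSS}, $\CB_\Phi$ is coercive on $\Vs$, uniformly in $\Phi$. We use without comment
\[
\n f_{L^4}^2+\n f_\Gamma^2\le C\n f\n f_{H^1},\quad \n f_{L^\infty}^2+\n f_{H^1}^2\le C\n f\n f_{H^2},\quad \n g_{L^\infty}^2+\n g_{H^{1/2}}^2\le C\n g_\Gamma\n g_{H^1}
\]
for $f$ on $\Omega$ and $g$ on $\Gamma$. We also need the logarithmic inequalities of \cite{BG} and \cite[Appendix~C]{GMT}:
\begin{equation}\label{LOG}
\n f_{L^\infty}\le C\n f_{H^1}\ln^{1/2}\Big(\mathrm e+\frac{\n f_{H^2}}{\n f_{H^1}}\Big),\qquad
\n{f_1f_2}\le C\n{f_1}_{H^1}\n{f_2}\ln^{1/2}\Big(\mathrm e+\frac{\n{f_2}_{H^1}}{\n{f_2}}\Big).
\end{equation}

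For $\eps\in(0,1]$, let $\hat\beta_\eps,\hat\beta_{\Gamma,\eps}$ be the Moreau--Yosida regularizations, and let $F_\eps,G_\eps,E_\eps$ be the resulting potentials and energy. The index $\eps=0$ refers to the original functions. We write $\Theta\in\partial E_\eps(\Phi)$ if $\Phi\in\CV_0$, $E_\eps(\Phi)<\infty$, $\Theta\in\CH$ and
\begin{multline}\label{VI}
\iO\big[\nabla\ph\cdot\nabla(\zeta-\ph)+\hat\beta_\eps(\zeta)-\hat\beta_\eps(\ph)\big]+\iG\big[\ds\psi\,\ds(\zeta_\Gamma-\psi)+\hat\beta_{\Gamma,\eps}(\zeta_\Gamma)-\hat\beta_{\Gamma,\eps}(\psi)\big]\\
\ge\iO(\mu-\pi(\ph))(\zeta-\ph)+\iG(\theta-\pi_\Gamma(\psi))(\zeta_\Gamma-\psi)\qquad\text{for all }Z=(\zeta,\zeta_\Gamma)\in\CV_0.
\end{multline}
If $\langle\zeta\rangle=\langle\ph\rangle$, interpolation turns this into
\begin{equation}\label{SG}
E_\eps(Z)\ge E_\eps(\Phi)+(\Theta,Z-\Phi)_\CH+\tfrac14\n{Z-\Phi}_\CV^2-C\n{Z-\Phi}_*^2.
\end{equation}
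At fixed mean, $E_\eps$ is semiconvex for the norm $\n\cdot_*$. Hence the chain rule \cite[Lemme~3.3]{Br} applies: if $\Theta(t)\in\partial E_\eps(\Phi(t))$ and $P+\n{\dt\Phi}_*^2\in L^1(0,T)$, then $E_\eps(\Phi)$ is absolutely continuous on $[0,T]$ with derivative $\langle\dt\ph,\mu\rangle+\iG\theta\,\dt\psi$.

The next two lemmas are proved in the Appendix.

\begin{lemma}\label{L1}
Let $\eps\in[0,1]$, $\Theta\in\partial E_\eps(\Phi)$, $\mu\in H^1(\Omega)$, $E_\eps(\Phi)\le M$ and $|\langle\ph\rangle|\le1-1/M$. The following statements hold with $C=C(M)$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\Phi\in H^2(\Omega)\times H^2(\Gamma)$, and almost everywhere
\[
\mu=-\Delta\ph+\xi+\pi(\ph),\qquad \theta=-\ds^2\psi+\xi_\Gamma+\pi_\Gamma(\psi)+\dn\ph
\]
with $\xi\in\partial\hat\beta_\eps(\ph)$ and $\xi_\Gamma\in\partial\hat\beta_{\Gamma,\eps}(\psi)$. Moreover,
\[
\n\mu_{H^1}+\n{\nabla\ph}_{L^4}+\n\psi_{H^2}+\n{\xi_\Gamma}_\Gamma+\n{\ds\psi}_{L^\infty}^2\le Cd.
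\]
\item If $\eps=0$, then $\n\xi_{L^4}+\n\ph_{W^{2,4}}+\n{\nabla\ph}_{L^4}^2+\n{\X\cdot\nabla\ph}_{L^\infty}^2\le Cd$.
\item If $\eps=0$, there are $\Theta_\delta\in\partial E_\delta(\Phi_\delta)$ such that, as $\delta\to0$, $\Phi_\delta\rightharpoonup\Phi$ in $\CV$, $E_\delta(\Phi_\delta)\to E(\Phi)$ and $\n{\mu_\delta}_{H^1}+\n{\theta_\delta}_\Gamma\le Cd$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{L2}
Let $\Phi\in\CV_0$, $|\ph|\le1$, $\n\Phi_\CV\le M$, $L\ge1$ and $\n{\nabla\ph}_{L^4}^2\le ML$. Suppose that $\mathbf f\in L^2(\Omega)^2$, $g\in H^1(\Gamma)$ and $\bz\in\Vs$ satisfy $\CB_\Phi(\bz,\by)=\iO\mathbf f\cdot\by+\iG gy_\tau$ for all $\by\in\Vs$. Then $\bz\in H^2(\Omega)^2$ and
\[
\n\bz_{H^2}\le C(M)\big(\n{\mathbf f}+L^{1/2}\n g_\Gamma+L^{-1/2}\n{\ds g}_\Gamma+L\n\bz_{H^1}\big).
\]
\end{lemma}

We record some consequences of Lemma~\ref{L1} for $\eps=0$. For $g\in H^1(\Gamma)$ and $L\ge d$, the product rule gives
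\begin{equation}\label{PE}
L^{1/2}\n{g\,\ds\psi}_\Gamma+L^{-1/2}\n{\ds(g\,\ds\psi)}_\Gamma\le C\big(\n g_{H^1}+L\n g_\Gamma\big).
\end{equation}
When we insert the equations of part (a) into $\CF$ and integrate by parts, the terms with $\dn\ph$ cancel. Thus
\begin{equation}\label{STRESS}
\CF(\bz)=\iO\nabla\ph\otimes\nabla\ph:\nabla\bz+\iG\Big(\frac12|\ds\psi|^2-G(\psi)\Big)\ds z_\tau,\qquad \n\CF_{\Vs^*}\le Cd.
\end{equation}
The bound holds because the bracket is $O(d^{1/2})$ in $L^2(\Gamma)$ and $O(d^{3/2})$ in $H^1(\Gamma)$, hence $O(d)$ in $H^{1/2}(\Gamma)$. For two such states, convexity yields
\begin{equation}\label{GL}
|G(\psi_1)-G(\psi_2)|\le\big(C+|\xi_{\Gamma,1}|+|\xi_{\Gamma,2}|\big)|\psi_1-\psi_2|.
\end{equation}

\subsection{Definition of weak and strong solutions}
We say that the data have \emph{finite energy} if $\bv_0\in\Hs$, $\Phi_0\in\CV_0$, $|\ph_0|\le1$ and $|\langle\ph_0\rangle|<1$. They are \emph{regular} if, in addition, $\bv_0\in\Vs$ and $\partial E(\Phi_0)$ contains a pair $(\mu_0,\theta_0)$ with $\mu_0\in H^1(\Omega)$.

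\begin{definition}\label{DEF}
A triple $(\bv,\Phi,\Theta)$ is a weak solution of \eqref{SYS} if the following holds.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\Phi\in L^\infty(0,T;\CV_0)\cap W^{1,1}(0,T;H^1(\Omega)^*\times L^1(\Gamma))$, $\Phi(0)=\Phi_0$ and $\Theta\in L^2(0,T;H^1(\Omega)\times L^2(\Gamma))$. For almost every time, $\Theta\in\partial E(\Phi)$, $\dt\psi+v_\tau\ds\psi=-\theta$ and
\[
\langle\dt\ph,\zeta\rangle=\iO(\ph\bv-\nabla\mu)\cdot\nabla\zeta\qquad\text{for all }\zeta\in H^1(\Omega).
\]
\item $\bv\in L^\infty(0,T;\Hs)\cap L^2(0,T;\Vs)$. For every smooth $\bz\in\Vs$, the function $\iO\rho(\ph)\bv\cdot\bz$ is absolutely continuous, starts from $\iO\rho(\ph_0)\bv_0\cdot\bz$, and satisfies
\begin{equation}\label{MOM}
\ddt\iO\rho(\ph)\bv\cdot\bz-\iO\bv\cdot(\mm\cdot\nabla)\bz+\CB_\Phi(\bv,\bz)=\CF(\bz).
\end{equation}
\end{enumerate}
It is strong on $[t_0,T]$ if moreover $\bv\in H^1(t_0,T;\Hs)\cap L^2(t_0,T;H^2)$, $d\in L^\infty(t_0,T)$, $\mu\in L^2(t_0,T;H^3(\Omega))$ with $\dn\mu=0$, and $\theta\in L^2(t_0,T;H^1(\Gamma))$.
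\end{definition}

Weak solutions conserve $\langle\ph\rangle$. By Lemma~\ref{L1}, they satisfy
\begin{equation}\label{DT}
\n{\dt\Phi}_*\le C\big(d+\n\bv_{H^1}\big)\in L^2(0,T).
\end{equation}
For strong solutions, $\Phi$ is bounded in $W^{2,4}(\Omega)\times H^2(\Gamma)$ and $\dt\Phi\in L^2(t_0,T;\CV_0)$. With a pressure in $L^2(t_0,T;H^1(\Omega))$, they satisfy \eqref{SYS} almost everywhere, where $F'(\ph)=\xi+\pi(\ph)$ and $G'(\psi)=\xi_\Gamma+\pi_\Gamma(\psi)$.

\begin{remark}
For a smooth wall energy, $\xi_\Gamma$ is the multiplier of the constraint $|\psi|\le1$, as in the variational solutions of \cite{MZ}. It vanishes if $\pm\pi_\Gamma(\pm1)\ge0$, which includes the usual wall energy $c\sin(\pi\psi/2)$. Indeed, almost everywhere on $\{\psi=1\}$ we have $\dt\psi=\ds\psi=\ds^2\psi=0$, hence $\theta=0$, and also $\dn\ph\ge0$. Thus $0\le\xi_\Gamma=-\dn\ph-\pi_\Gamma(1)\le0$. The set $\{\psi=-1\}$ is treated in the same way.
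\end{remark}

\subsection{Main results}

\begin{theorem}\label{T1}
For arbitrary $\rho_\pm>0$ and all regular data, system \eqref{SYS} has exactly one solution that is strong on $[0,T]$. It satisfies \eqref{LAW}.
\end{theorem}

\begin{theorem}\label{T2}
For arbitrary $\rho_\pm>0$ and all finite-energy data, system \eqref{SYS} has a weak solution that is strong on $[t_0,T]$ for every $t_0\in(0,T)$. If $\rho_+=\rho_-$, it also satisfies
\begin{equation}\label{WEIGHT}
\int_0^T\Big(\esssup_{(t,T)}d^2+t\,h(t)^2\Big)\,\mathrm dt<\infty.
\end{equation}
\end{theorem}

\begin{theorem}\label{T3}
Let $\rho_+=\rho_-$. For all finite-energy data, system \eqref{SYS} has exactly one weak solution. In particular, every weak solution is strong at positive times.
\end{theorem}

No energy inequality is assumed in Theorem~\ref{T3}.

\section{Analysis of the phase-field subsystem}

Let $\mathbb X=C([0,T];\Hs)\cap L^2(0,T;H^{7/4})$. The $H^{7/4}$ norm controls $\n\bv_{L^\infty}$, $\n{\nabla\bv}_{L^8}$ and $\n{\ds v_\tau}_\Gamma$.

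\begin{proposition}\label{PF}
Let $\Phi_0$ be regular and $\bv\in\mathbb X$. There is exactly one pair $(\Phi,\Theta)$ satisfying Definition~\ref{DEF}\textnormal{(i)}. The quantities $\n\Phi_{L^\infty(0,T;\CV)}$, $\n d_{L^\infty(0,T)}$ and $\n h_{L^2(0,T)}$ are bounded in terms of $\Phi_0$, $T$ and $\n\bv_{\mathbb X}$, and $\dn\mu=0$. The essential upper limit of $P$ at $t=0$ is bounded in terms of $\Phi_0$ alone. Moreover,
\begin{gather}
\ddt E(\Phi)+P=-\CF(\bv),\label{EN}\\
P'+h^2\le C\big(d\n{\ds v_\tau}_\Gamma^2+d^2\n\bv_{H^1}^2+d^4\big),\label{HI}
\end{gather}
where $C$ depends only on upper bounds for $\sup_tE(\Phi(t))$ and $(1-|\langle\ph_0\rangle|)^{-1}$.
\end{proposition}

\subsection{Construction of approximate solutions}
Choose smooth solenoidal fields $\bv_\eps$, tangential on $\Gamma$ and vanishing near $t=0$, with $\bv_\eps\to\bv$ in $L^2(0,T;H^{7/4})$. Take initial values $\Phi_{0,\eps}$ from Lemma~\ref{L1}(c). We fix a small $\eps$ and omit it from the velocity and the unknowns.

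Following \cite{CKSS}, we replace $\ph=\psi$ by $K\dn\ph=\psi-\ph$ with $K>0$. The energy becomes $E_{\eps,K}=E_\eps+\frac1{2K}\n{\psi-\ph}_\Gamma^2$, defined on all of $\CV$. Let $\CV_k$ be the product of the spans of the first $k$ Neumann eigenfunctions in $\Omega$ and the first $k$ eigenfunctions of $-\ds^2$ on $\Gamma$. We seek $\Phi(t),\Theta(t)\in\CV_k$, with $\Phi(0)$ the projection of $\Phi_{0,\eps}$, such that
\begin{equation}\label{GAL}
(\dt\Phi,Z)_\CH=\iO(\ph\bv-\nabla\mu)\cdot\nabla\zeta-\iG(v_\tau\ds\psi+\theta)\zeta_\Gamma,\qquad (\Theta,Z)_\CH=E_{\eps,K}'(\Phi)Z
\end{equation}
for all $Z\in\CV_k$. This is a locally Lipschitz system of ordinary differential equations.

Testing with $\Theta$ and $\dt\Phi$ gives
\begin{equation}\label{GEN}
\ddt E_{\eps,K}(\Phi)+P=-\CF(\bv)\le\tfrac12P+C\n\bv_{L^\infty}^2\n\Phi_\CV^2.
\end{equation}
Since $\n\Phi_\CV^2\le C(C+E_{\eps,K}(\Phi))$, the solution is global. For $k\ge k(K,\eps)$, Gronwall's lemma bounds $\sup_tE_{\eps,K}$ and $\int_0^TP$ independently of $k$, $K$ and $\eps$. The choice $Z=(1,1)$ controls $\langle\mu\rangle$, and we obtain $\n\mu_{H^1}+\n{\dt\Phi}_*\le C_\eps d$.

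Next we test the first equation with $\dt\Theta$, and the time derivative of the second with $\dt\Phi$. As $F_\eps''$ and $G_\eps''$ are bounded from below,
\begin{multline*}
\ddt\Big(\frac P2+\CF(\bv)\Big)+\frac12\n{\dt\Phi}_\CV^2\\
\le C\n{\dt\Phi}_*^2-\iO\dt(\ph\bv)\cdot\nabla\mu+\iG\theta\,\dt(v_\tau\ds\psi)\le\frac14\n{\dt\Phi}_\CV^2+C_\eps d^2.
\end{multline*}
We multiply by $t$ and use $|\CF(\bv)|\le C_\eps d$ to find $\sup_t tP+\int_0^Tt\n{\dt\Phi}_\CV^2\le C_\eps$.

By the Aubin--Lions lemma we may let $k\to\infty$ and then $K\to0$. In the second limit, $\n{\psi-\ph}_\Gamma^2\le CK$, and the penalty term vanishes on test functions in $\CV_0$. We arrive at a solution of the subsystem with $\Theta\in\partial E_\eps(\Phi)$ and $\dt\Phi\in L^2_{\rm loc}((0,T];\CV_0)$. Elliptic regularity \cite[Theorem~3.3]{KL} gives $\Phi\in L^2(0,T;H^2(\Omega)\times H^2(\Gamma))$, and the chain rule gives \eqref{EN} for $E_\eps$.

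\subsection{Uniform estimates}
Put $W=\dt\ph+\bv\cdot\nabla\ph$, so that $\Delta\mu=W$ and $\dn\mu=0$. Since $\bv$ is tangential, the trace of $W$ is $-\theta$, and $\mathbf W=(W,-\theta)\in L^2_{\rm loc}((0,T];\CV_0)$. For almost all $t,t'$,
\[
P(t')-P(t)=-\big(\Theta(t')-\Theta(t),\mathbf W(t')+\mathbf W(t)\big)_\CH.
\]
We insert the equation for $\Theta$, divide by $t'-t$ and pass to the limit. This gives
\[
\tfrac12P'+\n{\nabla W}^2+\n{\ds W}_\Gamma^2+\iO F_\eps''(\ph)W^2+\iG G_\eps''(\psi)W^2=I,
\]
where
\[
I=\iO\big[\nabla(\bv\cdot\nabla\ph)-F_\eps'(\ph)\bv\big]\cdot\nabla W+\iG\big[\ds(v_\tau\ds\psi)\ds W-G_\eps'(\psi)\ds(v_\tau W)\big].
\]
With $\omega=v_2\partial_1\ph-v_1\partial_2\ph$, we have
\[
\nabla(\bv\cdot\nabla\ph)-\Delta\ph\,\bv=2\D\bv\nabla\ph+(\partial_2\omega,-\partial_1\omega),\qquad \iO(\partial_2\omega,-\partial_1\omega)\cdot\nabla W=-\iG v_\tau\dn\ph\,\ds W.
\]
Using $F_\eps'(\ph)=\mu+\Delta\ph$ and $G_\eps'(\psi)=\theta+\ds^2\psi-\dn\ph$, we see that the terms with $\dn\ph$ cancel, and
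\[
I=\iO(2\D\bv\nabla\ph-\mu\bv)\cdot\nabla W+\iG\ds v_\tau\Big(G_\eps'(\psi)\theta-\frac12\theta^2-\ds\psi\,\ds\theta\Big).
\]
Lemma~\ref{L1}(a) and $\n\theta_{L^\infty}^2\le Cdh$ imply
\[
|I|\le C\big(\n{\D\bv\nabla\ph}+d\n\bv_{H^1}\big)h+Cd^{1/2}\n{\ds v_\tau}_\Gamma(h+d^2).
\]
Since $\n W^2=-\iO\nabla\mu\cdot\nabla W\le dh$, it follows that
\begin{equation}\label{HIE}
P'+h^2\le C\big(\n{\D\bv\nabla\ph}^2+d\n{\ds v_\tau}_\Gamma^2+d^2\n\bv_{H^1}^2+d^4\big)\le C\big(\n\bv_{H^{7/4}}^2+d^2\big)d^2.
\end{equation}

For small $t$ the velocity vanishes, so that $\n{\dt\Phi}_*^2=P$. Then \eqref{EN}, together with \eqref{SG} at $\Phi_{0,\eps}$, yields
\[
\int_0^tP=E_\eps(\Phi_{0,\eps})-E_\eps(\Phi(t))\le C_0\Big(t\int_0^tP\Big)^{1/2}+Ct\int_0^tP,
\]
where $C_0$ depends only on $\Phi_0$. Hence $\liminf_{t\to0}P(t)\le C_0^2$. As $d^2$ is bounded in $L^1(0,T)$, Gronwall's lemma in \eqref{HIE} bounds $\n d_{L^\infty(0,T)}$ and $\n h_{L^2(0,T)}$ uniformly in $\eps$.

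\subsection{Passage to the limit and uniqueness}\label{SS33}
Along a subsequence, $\Phi_\eps\to\Phi$ in $C([0,T];L^2(\Omega)\times H^1(\Gamma))$, and $\Theta_\eps\rightharpoonup\Theta$ in $L^2(0,T;H^3(\Omega)\times H^1(\Gamma))$. We pass to the limit in the evolution equations and, by lower semicontinuity, in the time-integrated form of \eqref{VI}. So $(\Phi,\Theta)$ is a solution, and \eqref{EN} holds by the chain rule.

The initial energies and the integrals of the right-hand sides of \eqref{EN} converge. Lower semicontinuity therefore forces $\int_0^TP_\eps\to\int_0^TP$. Thus $\nabla\mu_\eps$ and $\theta_\eps$ converge strongly in $L^2$, and $E_\eps(\Phi_\eps)\to E(\Phi)$ uniformly in time. In particular, $\nabla\ph_\eps(t)$ converges strongly in $L^2$. Being bounded in $L^4$, it also converges in $L^{8/3}$, whence $\D\bv_\eps\nabla\ph_\eps\to\D\bv\nabla\ph$ in $L^2(Q)$.

The middle term of \eqref{HIE} thus converges in $L^1(0,T)$, and its constant has the asserted dependence. Lemma~\ref{L1}(b) gives $\n{\D\bv\nabla\ph}\le Cd\n\bv_{H^1}$. This proves \eqref{HI} and the bound at $t=0$.

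Finally, consider two solutions with the same initial value and velocities $\bv_1,\bv_2\in L^\infty(0,T;\Hs)\cap L^2(0,T;\Vs)$. Write $\Phi=\Phi_1-\Phi_2$, $\Theta=\Theta_1-\Theta_2$ and
\[
\bw=\bv_1-\bv_2,\qquad \chi=\mathcal N\ph,\qquad \mathbf k=\ph_2\bw+\ph\bv_1,\qquad x=\n\Phi_*,\qquad e=\n\Phi_\CV.
\]
Then
\begin{equation}\label{DIFF}
\dt\nabla\chi=(1-\mathbb P)\mathbf k-\nabla\mu,\qquad \dt\psi=-\theta-w_\tau\ds\psi_2-v_{1,\tau}\ds\psi.
\end{equation}
By \eqref{SG}, $(\Theta,\Phi)_\CH\ge\frac12e^2-Cx^2$. Testing \eqref{DIFF} with $\nabla\chi$ and $\psi$ gives
\begin{equation}\label{LOW}
\frac12\ddt x^2+\frac12e^2+\iG w_\tau\psi\,\ds\psi_2\le C\big(x^2+x\n\bw+\n{\bv_1}_{H^1}xe+\n{\bv_1}_{H^1}^{1/2}x^{1/2}e^{3/2}\big).
\end{equation}
If $\bw=0$, Young's inequality and Gronwall's lemma yield $\Phi=0$. Then \eqref{DIFF} gives $\nabla\mu=0$ and $\theta=0$. Also $\mu=0$ on the nonempty open set $\{|\ph_1|<1\}$, and hence everywhere. This completes the proof of Proposition~\ref{PF}.\qed

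\section{Existence of global strong solutions}

\subsection{The momentum equation for a given phase-field}
Let the data be regular. Given $\bar\bv\in\mathbb X$, let $(\Phi,\Theta)$ be the solution from Proposition~\ref{PF}, and put
\[
\mm=\rho(\ph)\bar\bv-\kappa\nabla\mu\in L^2(0,T;L^\infty),\qquad k=1+h+\n{\bar\bv}_{H^1}+\n{\ds\bar v_\tau}_\Gamma\in L^2(0,T).
\]
The evolution equations, Lemma~\ref{L1}, \eqref{STRESS} and \eqref{GL} show that
\begin{equation}\label{FT}
\n{\dt\Phi}_\CV\le Cdk,\qquad |(\dt\CF)(\bz)|\le Cd^2k\n\bz_{H^2}.
\end{equation}
For $\sigma\in(0,1]$, we consider the linear problem
\begin{equation}\label{LIN}
\iO\big(\rho\,\dt\bv+(\mm\cdot\nabla)\bv\big)\cdot\bz+\CB_\Phi(\bv,\bz)=\sigma\CF(\bz)\quad\text{for all }\bz\in\Vs,\qquad \bv(0)=\sigma\bv_0,
\end{equation}
in the space $\mathbb E=H^1(0,T;\Hs)\cap L^2(0,T;H^2)$. This space embeds into $C([0,T];\Vs)$, and compactly into $\mathbb X$.

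Let $\bv\in\mathbb E$ be a solution. Set $\mathbf r=\rho\,\dt\bv+(\mm\cdot\nabla)\bv$ and $\CA=\frac12\CB_\Phi(\bv,\bv)-\sigma\CF(\bv)$. If a tilde denotes evaluation at a second time, \eqref{LIN} gives
\[
2(\tilde\CA-\CA)=-\iO(\tilde{\mathbf r}+\mathbf r)\cdot(\tilde\bv-\bv)+(\CB_{\tilde\Phi}-\CB_\Phi)(\tilde\bv,\bv)-\sigma(\tilde\CF-\CF)(\tilde\bv+\bv).
\]
Consequently,
\[
\CA'=-\iO\mathbf r\cdot\dt\bv+\tfrac12(\dt\CB_\Phi)(\bv,\bv)-\sigma(\dt\CF)(\bv),\qquad |(\dt\CB_\Phi)(\bv,\bv)|\le C\n{\dt\Phi}_\CH\n\bv_{H^1}\n\bv_{H^2}.
\]
Lemma~\ref{L2} and \eqref{PE} yield $\n\bv_{H^2}\le C(\n{\mathbf r}+h+d^2+d\n\bv_{H^1})$. Together with \eqref{FT}, we obtain
\begin{equation}\label{LINE}
\CA'+c\big(\n{\dt\bv}^2+\n\bv_{H^2}^2\big)\le C\Big(\n{(\mm\cdot\nabla)\bv}^2+\big(d^2+\n{\dt\Phi}_\CH^2\big)\n\bv_{H^1}^2+d^4k^2\Big).
\end{equation}
Since $\CA\ge c\n\bv_{H^1}^2-Cd^2$ by \eqref{STRESS}, Gronwall's lemma bounds $\bv$ in $\mathbb E$.

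To construct a solution, reflect and mollify $\Phi$, $\mm$ and $\CF$ in time. For these coefficients, the classical energy method with test function $\dt\bv$ gives a solution in $H^1(0,T;\Hs)\cap L^\infty(0,T;\Vs)$. It belongs to $\mathbb E$ by Lemma~\ref{L2}. All bounds on the coefficients used for \eqref{LINE} survive the mollification, with $d$ replaced by its supremum and $k$ by its mollification. We can therefore pass to the limit. The solution is unique, as one sees by testing the equation for a difference with that difference.

For $\sigma=1$, this defines a map $\mathcal S:\bar\bv\mapsto\bv$ that takes bounded sets of $\mathbb X$ to bounded sets of $\mathbb E$. It is continuous in $\mathbb X$. Indeed, if $\bar\bv_j\to\bar\bv$, the above bounds allow us to pass to the limit in both subproblems along any subsequence, and both limit problems are uniquely solvable.

By Schaefer's theorem, $\mathcal S$ has a fixed point provided that the solutions of $\bv=\sigma\mathcal S\bv$, $\sigma\in(0,1]$, are uniformly bounded. These are the solutions of \eqref{LIN} with $\bar\bv=\bv$.

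\subsection{Uniform estimates}\label{SS42}
Let $\bv=\sigma\mathcal S\bv$. In this subsection, constants depend on the initial data only through upper bounds for their energy and for $(1-|\langle\ph_0\rangle|)^{-1}$.

\step{First estimate}
We test \eqref{LIN} with $\bv/\sigma$, use $\dt\rho+\dv\mm=0$ and add \eqref{EN}. The terms $\CF(\bv)$ cancel, which gives \eqref{LAW} if $\sigma=1$. For every $\sigma$, we infer
\begin{equation}\label{E1}
\sup_{[0,T]}\big(\n\bv^2+E(\Phi)\big)+\int_0^TL^2\le C,\qquad\text{where }L=d+\n\bv_{H^1}.
\end{equation}

\step{Second estimate}
Let $\CL\bz=(\X\cdot\nabla)\bz-(\bz\cdot\nabla)\X$. For $\bz\in\Vs$, this is the rotated gradient of $X_1z_2-X_2z_1\in H^1_0(\Omega)$, so $\CL\bz\in\Hs$. If also $\bz\in H^2$, then $\CL\bz\in\Vs$ and $(\CL\bz)_\tau=\ds z_\tau$. We set
\[
\by=\CL\bv,\qquad \CY=d^2+\iO\rho|\by|^2,\qquad H=h+\n\by_{H^1},\qquad A=L\CY^{1/2}.
\]
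Since $\ds v_\tau=y_\tau$, inequality \eqref{HI} becomes
\begin{equation}\label{E2a}
P'+h^2\le CR(A,H).
\end{equation}

For smooth $\bz\in\Vs$, integration by parts along $\X$ and Lemma~\ref{L1} give
\[
|\CB_\Phi(\bv,\CL\bz)+\CB_\Phi(\by,\bz)|\le Cd^{1/2}\n\bv_{H^1}\n\bz_{H^1}.
\]
By \eqref{PE}, we also have $|\CF(\CL\bz)|\le Cd\n\bz_{H^1}+Cd^{1/2}(h+d^2)\n\bz_\Gamma$. We test \eqref{LIN} with $-\CL\bz$ and let $\bz\to\by$ in $\Vs$. This yields
\begin{equation}\label{E2b}
-\iO\mathbf r\cdot\CL\by+\CB_\Phi(\by,\by)\le CR(A,H).
\end{equation}
In the first term we integrate by parts along $\X$, use $(\X\cdot\nabla)\bv=\by+(\bv\cdot\nabla)\X$, and apply the continuity equation. We find
\begin{equation}\label{E2c}
-\iO\mathbf r\cdot\CL\by=\frac12\ddt\iO\rho|\by|^2+\iO\dt\bv\cdot\mathbf b+J,\qquad \mathbf b=(\X\cdot\nabla\rho)\by+2\rho\,\D\X\,\by,
\end{equation}
where
\[
|J|\le C\iO\big(|\mm|+|(\X\cdot\nabla)\mm|\big)\big(|\bv|+|\nabla\bv|\big)|\by|.
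\]
For fixed $\rho$ and $\mm$, this identity holds for smooth $\bv$ and extends to $\mathbb E$ by density.

To estimate $\iO\dt\bv\cdot\mathbf b$, define $\bz\in\Hs$ by $\mathbb P(\rho\bz)=\mathbb P\mathbf b$. Lemma~\ref{L1}(b) gives $\n{\mathbf b}\le Cd^{1/2}\n\by$ and $\n{\mathbf b}_{H^1}\le Cd\n\by_{H^1}$. Since $\curl(\rho\bz)=\curl\mathbf b$ and $\n{\nabla\rho}_{L^\infty}\le Cd$, the div--curl estimate shows that
\[
\n\bz\le Cd^{1/2}\CY^{1/2},\qquad \n\bz_{H^1}\le Cd(H+A),\qquad \n\bz_{L^4}^2\le C\CY^{3/2}(H+A).
\]
Thus $\bz$ is admissible in \eqref{LIN}. We use \eqref{STRESS} and $\n{\nabla\mu}_{L^\infty}^2\le Cdh$, which follows from $\n{\nabla\mu}_{H^2}\le Ch$, to obtain
\[
\Big|\iO\dt\bv\cdot\mathbf b\Big|=\Big|\iO\rho\,\dt\bv\cdot\bz\Big|\le C\Big(L\n\bz_{H^1}+L^{3/2}\n\bz_{L^4}+(dh)^{1/2}L\n\bz\Big)\le CR(A,H).
\]

For $J$, Lemma~\ref{L1}(b) gives
\[
|\mm|+|(\X\cdot\nabla)\mm|\le C\big(d^{1/2}|\bv|+|\by|\big)+C|\kappa|\big(|\nabla\mu|+|\nabla^2\mu|\big).
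\]
The first two terms contribute at most $Cd^{1/2}L^{3/2}\n\by_{L^4}+CL\n\by_{L^4}^2\le CR(A,H)$. By \eqref{LOG} and $\ln(\mathrm e+r)\le\ln(\mathrm e+L)+r/L$, the others contribute at most
\[
C|\kappa|Lh\n\by\ln^{1/2}\Big(\mathrm e+\frac{\n\by_{H^1}}{\n\by}\Big)\le C|\kappa|AH\ln^{1/2}(\mathrm e+L)+CR(A,H).
\]
Combining \eqref{E2a}--\eqref{E2c} and applying Young's inequality, we arrive at
\begin{equation}\label{E2}
\CY'+cH^2\le CL^2\CY\big(1+\kappa^2\ln(\mathrm e+L)\big).
\end{equation}

\step{Third estimate}
By \eqref{E1}, we have $\n\bv_{H^1}^2\le C\n\bv_{H^2}$ and $\n{(\bv\cdot\nabla)\bv}^2\le C\n\bv_{H^1}^2\n\bv_{H^2}$. The evolution equations and $\n{\Delta\mu}^2\le dh$ give $\n{\dt\Phi}_\CH^2+\n{\nabla\mu}_{L^\infty}^2\le Cd^2k$. Since $k\le C(H+L)$, inequality \eqref{LINE} implies
\begin{equation}\label{E3}
\CA'+c\big(\n{\dt\bv}^2+\n\bv_{H^2}^2\big)\le C\n\bv_{H^1}^4+C\CY^2(H^2+L^2).
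\end{equation}

\step{Overall estimate}
We multiply \eqref{E2} by $3N\CY^2$, which is justified by mollification in time, and add \eqref{E3}. For a large constant $N$, the function $\CZ=\CA+N\CY^3$ satisfies $\mathrm e+cL^2+\CY^3\le\CZ\le CL^6$ and
\begin{equation}\label{OV}
\CZ'+c\big(\n{\dt\bv}^2+\n\bv_{H^2}^2+h^2\big)\le CL^2\CZ\ln\CZ.
\end{equation}
By \eqref{E1}, $\ln\CZ(t)\le C\ln\CZ(t')$ for almost all $t'<t$.

\subsection{Conclusion of the existence proofs}
For regular data, the essential upper limit of $\CZ$ at $t=0$ is bounded independently of $\sigma$, by Proposition~\ref{PF}. Hence \eqref{OV} bounds $\bv$ in $\mathbb E$, and $\mathcal S$ has a fixed point. This proves the existence statement of Theorem~\ref{T1}.

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $\Phi_{0,j}$ minimize $E+\frac j2\n{\cdot-\Phi_0}_\CH^2$ over $\CV_0$. Then $E(\Phi_{0,j})\le E(\Phi_0)$, $\Phi_{0,j}\to\Phi_0$ in $\CH$, and $j(\Phi_0-\Phi_{0,j})\in\partial E(\Phi_{0,j})$. Choose $\bv_{0,j}\in\Vs$ converging to $\bv_0$ in $\Hs$. For large $j$ these data are regular, and the constants in Subsection~\ref{SS42} do not depend on $j$.

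By \eqref{E1}, each interval $(0,t_0)$ contains a set of positive measure on which $L_j^2\le C/t_0$. Starting \eqref{OV} from there, we bound all norms in the definition of a strong solution on $[t_0,T]$. On $(0,T)$ we have \eqref{E1} and \eqref{DT}, and the time derivative in \eqref{MOM} is bounded in $L^2(0,T)$ for each smooth $\bz$.

A subsequence therefore converges weakly in all these spaces, with $\bv_j\to\bv$ in $L^2(Q)$ and $\Phi_j\to\Phi$ in $C([0,T];\CH)\cap L^2(0,T;\CV)$. This suffices to pass to the limit in Definition~\ref{DEF}, including the initial conditions.

If $\kappa=0$, then \eqref{E2} gives $\CY_j(t)\le C\CY_j(t')$ for almost all $t'<t$. After multiplication by $t$, it also gives $\int_0^Tth_j^2\le C\int_0^T\CY_j$. Since $\CY_j\le CL_j^2$, estimate \eqref{WEIGHT} follows from \eqref{E1}, lower semicontinuity and Fatou's lemma.
\end{proof}

\section{Uniqueness}

We prove Theorem~\ref{T3} and the uniqueness statement of Theorem~\ref{T1} together. Let $(\bv_i,\Phi_i,\Theta_i)$, $i=1,2$, have the same initial data. If $\kappa=0$, the first is any weak solution and the second is the solution from Theorem~\ref{T2}. If $\kappa\ne0$, both are strong on $[0,T]$. Differences are denoted as in Subsection~\ref{SS33}, and constants may depend on the two solutions. Our aim is to cancel the trace term
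\[
\mathcal T=\iG w_\tau\psi\,\ds\psi_2
\]
in \eqref{LOW}.

\subsection{The corrected momentum}
For $\bz\in\Vs$, we define
\begin{align*}
\CM_0(\bz)&=\iO(\rho_1\bv_1-\rho_2\bv_2)\cdot\bz-\kappa\iO\bv_2\cdot(\nabla\chi\cdot\nabla)\bz=\iO\big(\rho_1\bw+\kappa(\nabla\chi\cdot\nabla)\bv_2\big)\cdot\bz,\\
\CM_1(\bz)&=\CM_0(\bz)-\iO\ph_2\nabla\chi\cdot\bz+\iG\psi\,\ds\psi_2\,z_\tau,
\end{align*}
where $\rho_i=\rho(\ph_i)$. The two forms of $\CM_0$ agree because $-\Delta\chi=\ph$ and $\dn\chi=0$.

The function $\lambda_0(t)=\esssup_{(t,T)}d_2^2$ is integrable, by \eqref{WEIGHT} or because the solution is strong. For a large constant $N$, put $\lambda(t)=\frac{2N}t\int_{t/2}^t\lambda_0$. This function is nonincreasing, locally Lipschitz and integrable, and $Nd_2^2\le\lambda\le C/t$. We introduce the forms
\[
\CB_0=\CB_{\Phi_2},\qquad \CB_1(\by,\bz)=\CB_0(\by,\bz)+\lambda\iO\by\cdot\bz+\iG|\ds\psi_2|^2y_\tau z_\tau.
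\]
The second is a Brinkman form with permeability coefficient $\lambda$ and friction $\gamma+|\ds\psi_2|^2$. By the Lax--Milgram lemma, there are $\bz_j\in\Vs$ with $\CB_j(\bz_j,\cdot)=\CM_j$ for $j=0,1$. Our functional is
\[
Y=x^2+3\CB_0(\bz_0,\bz_0)-\CB_1(\bz_1,\bz_1).
\]

We fix $N$ so large that
\[
\n\bz^2+\n{z_\tau\ds\psi_2}_\Gamma^2\le Cd_2\n\bz\n\bz_{H^1}\le\tfrac14\CB_1(\bz,\bz)\qquad\text{for all }\bz\in\Vs.
\]
Then $\CB_1(\bz_1,\bz_1)^{1/2}\le\CB_0(\bz_0,\bz_0)^{1/2}+x/2$. Consequently $Y\ge\frac12x^2+\CB_0(\bz_0,\bz_0)$, and
\begin{equation}\label{COER}
x+\n{\bz_0}_{H^1}+\n{\bz_1}_{H^1}+\lambda^{1/2}\n{\bz_1}\le CY^{1/2}.
\end{equation}
Moreover,
\begin{equation}\label{Y0}
Y(t)\le Ct.
\end{equation}
Indeed, $x^2\le Ct$ by \eqref{DT}. If $\kappa=0$, then $\dt\bw\in L^2(0,T;\Vs^*)$ by \eqref{MOM} and \eqref{STRESS}. If $\kappa\ne0$, then $\n{\CM_0}_{\Vs^*}\le C(\n\bw+\n\ph)\le Ct^{1/2}$.

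Next we apply Lemma~\ref{L2} with $L=\lambda^{1/2}$. Since $\n{\nabla\chi}_{H^2}\le Ce$, the bulk data for $\bz_0$ and $\bz_1$ have norm at most $C(\n\bw+e+(\lambda Y)^{1/2})$. The boundary datum for $\bz_1$ is $(\psi-z_{1,\tau}\ds\psi_2)\ds\psi_2$. It lies in $H^{1/2}(\Gamma)$, so that $\bz_1\in H^2$ by the proof of Lemma~\ref{L2}, and hence it lies in $H^1(\Gamma)$. Two applications of \eqref{PE} bound its contribution by
\[
C\big(e+\lambda^{1/2}x+\lambda^{1/4}\n{z_{1,\tau}}_{H^1}+\lambda^{3/4}\n{\bz_1}_\Gamma\big)\le\tfrac12\n{\bz_1}_{H^2}+C\big(e+(\lambda Y)^{1/2}\big).
\]
Therefore
\begin{equation}\label{DD}
B:=\n\bw+e+\n{\bz_0}_{H^2}+\n{\bz_1}_{H^2}\le C\big(\n\bw+e+(\lambda Y)^{1/2}\big)\le C,
\end{equation}
where the last step uses \eqref{Y0} and $\lambda\le C/t$.

\subsection{Evolution of the functional}
By \eqref{DIFF}, $\mm_1-\mm_2=\alpha\bw+\kappa\mathbb P\mathbf k+\kappa\,\dt\nabla\chi$. Subtracting the two momentum equations, we obtain
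\begin{equation}\label{M0}
(\dt\CM_0)(\bz)+\CB_0(\bw,\bz)=\mathcal R_0(\bz)+(\CF_1-\CF_2)(\bz),
\end{equation}
where
\begin{align*}
\mathcal R_0(\bz)={}&\iO\bw\cdot(\mm_1\cdot\nabla)\bz+\iO\bv_2\cdot\big((\alpha\bw+\kappa\mathbb P\mathbf k)\cdot\nabla\big)\bz\\
&-\kappa\iO\dt\bv_2\cdot(\nabla\chi\cdot\nabla)\bz-(\CB_{\Phi_1}-\CB_{\Phi_2})(\bv_1,\bz).
\end{align*}
The difference of the forces is
\[
(\CF_1-\CF_2)(\bz)=-\iO(\ph_2\nabla\mu+\ph\nabla\mu_1)\cdot\bz+\iG(\theta\,\ds\psi_2+\theta_1\ds\psi)z_\tau.
\]
We differentiate $\CM_1-\CM_0$ by means of \eqref{DIFF} and add the result to \eqref{M0}. The terms with $\nabla\mu$ and $\theta$ cancel, and the term with $w_\tau$ becomes the additional friction in $\CB_1$. For $\bz\in\Vs\cap H^2$, this gives
\begin{equation}\label{M1}
(\dt\CM_1)(\bz)+\CB_1(\bw,\bz)=\mathcal R_0(\bz)+\mathcal R_1(\bz),
\end{equation}
where
\begin{align*}
\mathcal R_1(\bz)={}&\iO\big(\lambda\bw-\ph\nabla\mu_1-\dt\ph_2\nabla\chi-\ph_2(1-\mathbb P)\mathbf k\big)\cdot\bz\\
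&+\iG\big(\theta_1-v_{1,\tau}\ds\psi_2-\dt\psi_2\big)\ds\psi\,z_\tau-\iG\dt\psi_2\,\psi\,\ds z_\tau.
\end{align*}

Locally in $(0,T]$, the functionals $\CM_j$ are absolutely continuous in $\Vs^*$ and $\dt\Phi_2$ is square integrable in $\CV$. The fields $\bz_j$ are bounded in $H^2$ by \eqref{DD}. With a tilde again denoting a second time,
\[
\tilde\CM_j(\tilde\bz_j)-\CM_j(\bz_j)=(\tilde\CM_j-\CM_j)(\tilde\bz_j+\bz_j)-(\tilde\CB_j-\CB_j)(\tilde\bz_j,\bz_j).
\]
Hence $Y$ is locally absolutely continuous, and
\[
\frac12\ddt\CB_j(\bz_j,\bz_j)=(\dt\CM_j)(\bz_j)-\frac12(\dt\CB_j)(\bz_j,\bz_j).
\]
By the symmetry of the forms,
\begin{equation}\label{CANC}
\CB_0(\bw,\bz_0)=\CM_0(\bw),\qquad \CB_1(\bw,\bz_1)=\CM_0(\bw)-\iO\ph_2\nabla\chi\cdot\bw+\mathcal T.
\end{equation}

We now set
\begin{gather*}
L=\lambda^{1/2}+d_1+\n{\bv_1}_{H^1}+\n{\bv_2}_{H^1}+t^{1/2}h_2+|\kappa|\big(\n{\nabla\mu_1}_{L^4}^2+\n{\dt\bv_2}\big)\in L^2(0,T),\\
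\Lambda=\ln(\mathrm e+1/Y),\qquad A=L(Y\Lambda)^{1/2},
\end{gather*}
with $Y\Lambda=0$ where $Y=0$. The right-hand side of \eqref{LOW} is at most $CR(A,B)$. When we combine \eqref{LOW} with \eqref{M0}--\eqref{CANC}, the term $\mathcal T$ cancels, and
\begin{multline}\label{MAIN}
\tfrac12Y'+\tfrac12e^2+2\CM_0(\bw)\le CR(A,B)+3\mathcal R_0(\bz_0)+3(\CF_1-\CF_2)(\bz_0)-\mathcal R_0(\bz_1)-\mathcal R_1(\bz_1)\\
-\tfrac32(\dt\CB_0)(\bz_0,\bz_0)+\tfrac12(\dt\CB_1)(\bz_1,\bz_1).
\end{multline}
Here $\CM_0(\bw)\ge c\n\bw^2-C(xe)^{1/2}\n\bw\ge c\n\bw^2-CR(A,B)$.

\subsection{Estimates of the remainders and conclusion}
Let $\bz$ be $\bz_0$ or $\bz_1$. From \eqref{COER}, \eqref{DD} and \eqref{LOG}, we have
\begin{equation}\label{TOOLS}
\begin{gathered}
\n{\nabla\bz}_{L^4}+\n{\ds z_\tau}_\Gamma+\n\psi_{L^\infty}\le CY^{1/4}B^{1/2},\\
\n\bz_{L^\infty}\le C(Y\Lambda)^{1/2},\qquad \n{f\nabla\bz}\le C\n f_{H^1}(Y\Lambda)^{1/2}.
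\end{gathered}
\end{equation}
By Lemma~\ref{L1}, the norms $\n{\mm_1}_{L^4}$, $\n{\bv_i}_{L^4}$, $\n{\bv_i}_\Gamma$, $\n{\nabla\ph_i}_{L^4}$ and $\n{\ds\psi_i}_{L^\infty}$ are at most $CL^{1/2}$. Also $\n{\mathbf k}\le CL^{1/2}B$ and $|\kappa|\n{\mathbf k}\le CB$.

\step{The term $\mathcal R_0$}
Its four parts satisfy
\[
|\mathcal R_0(\bz)|\le CL^{1/2}B\n{\nabla\bz}_{L^4}+CL\n{\nabla\chi}_{L^\infty}\n\bz_{H^1}+CL\big(\n{\ph\nabla\bz}+x\n\bz_{H^1}\big)\le CR(A,B).
\]

\step{The forces}
Here we use the stress form \eqref{STRESS} and \eqref{GL}:
\[
|(\CF_1-\CF_2)(\bz_0)|\le CL^{1/2}e\big(\n{\nabla\bz_0}_{L^4}+\n{\ds z_{0,\tau}}_\Gamma\big)+CL\n\psi_{L^\infty}\n{\ds z_{0,\tau}}_\Gamma\le CR(A,B).
\]

\step{The term $\mathcal R_1$}
By \eqref{DT}, $\n{\dt\Phi_2}_*\le CL$. Since $\n{\nabla\chi\cdot\bz_1}_{H^1}\le Ce\n{\bz_1}_{H^1}$ and $\lambda\n{\bz_1}\le CLY^{1/2}$, the bulk integral is at most $CLBY^{1/2}$. The boundary integrals are at most
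\[
CLe\n{\bz_1}_{L^\infty}+CL\n\psi_{L^\infty}\n{\ds z_{1,\tau}}_\Gamma.
\]
Thus $|\mathcal R_1(\bz_1)|\le CAB$.

\step{The time derivatives of the forms}
We insert $\dt\ph_2=\Delta\mu_2-\bv_2\cdot\nabla\ph_2$ and use \eqref{TOOLS}. For every $\delta>0$,
\[
|(\dt\CB_0)(\bz,\bz)|\le Ch_2Y\Lambda^{1/2}+CL\n{\nabla\bz}_{L^4}^2+CLY\le\frac\delta tY+C_\delta R(A,B),
\]
because $th_2^2\le L^2$. Finally, as $\lambda'\le0$, an integration by parts on $\Gamma$ gives
\[
(\dt\CB_1-\dt\CB_0)(\bz_1,\bz_1)\le-2\iG\dt\psi_2\big(\ds^2\psi_2\,z_{1,\tau}^2+2\ds\psi_2\,z_{1,\tau}\ds z_{1,\tau}\big)\le C\big(A^2+A^{3/2}B^{1/2}\big).
\]

\step{Conclusion}
We insert these bounds into \eqref{MAIN}. By \eqref{DD}, $B\le C(\n\bw+e+A)$, so Young's inequality yields
\[
Y'\le\frac Y{2t}+CL^2Y\ln(\mathrm e+1/Y).
\]
By \eqref{Y0}, the function $U=t^{-1/2}Y$ satisfies $U\le Ct^{1/2}$, and therefore $Y\ge cU^2$. It follows that
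\[
U'\le CL^2U\ln(\mathrm e+1/U),\qquad U(0+)=0,\qquad L^2\in L^1(0,T).
\]
Osgood's lemma gives $U=0$. Hence $\Phi=0$ and $\CM_0=0$, which implies $\iO\rho_1|\bw|^2=0$. The chemical potentials agree as in Subsection~\ref{SS33}. This completes the proofs of Theorems~\ref{T1} and~\ref{T3}.\qed

\section*{Appendix: Elliptic estimates}

\begin{proof}[Proof of Lemma~\ref{L1}]
The energy bound gives $\n\Phi_\CV\le C$. Choosing $Z=\pm(1,1)$ in \eqref{VI} and using Poincar\'e's inequality, we obtain $\pm\langle\mu\rangle(1\mp\langle\ph\rangle)\le Cd$. Thus $f=\mu-\pi(\ph)$ and $f_\Gamma=\theta-\pi_\Gamma(\psi)$ satisfy $\n f_{H^1}+\n{f_\Gamma}_\Gamma\le Cd$.

\step{The case $\eps>0$}
Now \eqref{VI} is a bulk-surface elliptic equation with right-hand side in $\CH$. Its solution lies in $H^2(\Omega)\times H^2(\Gamma)$ by \cite[Theorem~3.3]{KL}. We multiply $-\Delta\ph+\xi=f$ by $\mathbf N\cdot\nabla\ph$, where $\mathbf N$ is a smooth extension of $\mathbf n$. This gives the Rellich inequality
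\[
\frac12\n{\dn\ph}_\Gamma^2\le\frac12\n{\ds\psi}_\Gamma^2+\iG\hat\beta_\eps(\psi)+C\iO\big(|\nabla\ph|^2+\hat\beta_\eps(\ph)+|f||\nabla\ph|\big)\le Cd.
\]
Here we used $\hat\beta_\eps\le\hat\beta_{\Gamma,\eps}+C$, which follows from $\hat\beta\le\hat\beta_\Gamma+C$. Testing the boundary equation with $\xi_\Gamma$ now bounds $\n{\xi_\Gamma}_\Gamma$ by $Cd$. The bounds for $\n\psi_{H^2}$ and $\n{\ds\psi}_{L^\infty}^2$ follow.

Each $u=\partial_i\ph$ solves $-\Delta u+\hat\beta_\eps''(\ph)u=\partial_if$. By the comparison principle, $|u|\le U$, where $-\Delta U=|\nabla f|$ in $\Omega$ and $U=|\nabla\ph|$ on $\Gamma$. Harmonic extension maps $L^2(\Gamma)$ into $H^{1/2}(\Omega)\subset L^4(\Omega)$, so $\n U_{L^4}\le Cd$. This proves (a) for $\eps>0$.

\step{Proof of \textnormal{(c)}}
Let $\eps=0$, and let $E_\delta^c$ denote $E_\delta$ without the terms $\hat\pi,\hat\pi_\Gamma$. Let $\Phi_\delta$ minimize
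\[
Z\mapsto E^c_\delta(Z)+\tfrac12\n{Z-\Phi}_\CH^2-((f,f_\Gamma),Z)_\CH
\]
over $\CV_0$. As $\delta\to0$, these coercive convex functionals increase to a functional whose unique minimizer is $\Phi$. Hence $\Phi_\delta\rightharpoonup\Phi$ and the energies converge. The pair $\Theta_\delta=(f+\pi(\ph_\delta),f_\Gamma+\pi_\Gamma(\psi_\delta))+\Phi-\Phi_\delta$ has the required properties. Applying the previous step to $\Phi_\delta$, we also obtain $\n\psi_{H^2}+\n{\ds\psi}_{L^\infty}^2\le Cd$.

\step{Proof of \textnormal{(b)}}
By \eqref{VI}, $\ph$ is the unique minimizer of $\iO(\frac12|\nabla\ph|^2+\hat\beta(\ph)-f\ph)$ with trace $\psi$. We regularize this problem, depending on the constant $\vartheta$ of the bulk potential. If $\vartheta=0$, we replace $\hat\beta$ by $\hat\beta_\delta$. If $\vartheta>0$, we replace $\psi$ by $(1-\delta)\psi$ and truncate $f$ at $\pm1/\delta$; comparison with constants then keeps the minimizer away from $\pm1$. In both cases the minimizer, again called $\ph$, solves $-\Delta\ph+\xi=f$ with $\xi=g(\ph)$ for a nondecreasing Lipschitz function $g$. It suffices to prove the bounds uniformly in $\delta$, since every weak limit in $W^{2,4}$ solves the original minimization problem.

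If $\vartheta=0$, then $\xi=0$ on $\Gamma$, and testing with $\xi^3$ gives $\n\xi_{L^4}\le\n f_{L^4}$. If $\vartheta>0$, choose a smooth function $\varpi:\overline\Omega\to[0,1]$ comparable to the distance from $\Gamma$, and put $\eta=(\ln\frac\varpi{1-\ph})_+$. For $r>0$, we have $\{\eta>r\}=\{\ph>1-\mathrm e^{-r}\varpi\}$, and this set stays away from $\Gamma$. The integral of $\Delta(\ph+\mathrm e^{-r}\varpi)$ over it is therefore nonpositive. Since $\xi\ge\frac\vartheta2\eta$ on this set,
\[
\frac\vartheta2\int_{\{\eta>r\}}\eta\le\int_{\{\eta>r\}}(|f|+C).
\]
Multiplying by $r^2$ and integrating in $r$, we find $\n\eta_{L^4}\le Cd$. Now $\xi_+\le\frac\vartheta2(\ln2+\eta+|\ln\varpi|)$, and $\xi_-$ is treated symmetrically.

In both cases, $\n\xi_{L^4}\le Cd$. As $H^2(\Gamma)\subset W^{7/4,4}(\Gamma)$, the Dirichlet estimate gives $\n\ph_{W^{2,4}}\le Cd$. Interpolation then gives $\n{\nabla\ph}_{L^4}^2\le Cd$.

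The function $u=\X\cdot\nabla\ph$ satisfies $-\Delta u+g'(\ph)u=q$ with $\n q\le Cd$. Moreover, $\n u\le C$ and $|u|\le Cd^{1/2}$ on $\Gamma$. Let $U\in H_0^1(\Omega)$ solve $(d-\Delta)U=|q|+d|u|$. Then $d\n U+\n U_{H^2}\le Cd$, so that $\n U_{L^\infty}\le Cd^{1/2}$. The comparison principle for $d-\Delta+g'(\ph)$ yields $|u|\le Cd^{1/2}+U$. This proves (b), together with the bulk equation in (a).

\step{The boundary equation for $\eps=0$}
Given $\zeta_\Gamma\in H^1(\Gamma)$ with $|\zeta_\Gamma|\le1$, choose an extension $\zeta$ with $|\zeta|\le1$ that equals $\ph$ outside a thin boundary strip. We integrate by parts in \eqref{VI} and shrink the strip. All bulk integrals tend to zero. Hence $\xi_\Gamma=f_\Gamma+\ds^2\psi-\dn\ph$ satisfies
\[
\iG\xi_\Gamma(\zeta_\Gamma-\psi)\le\iG\big(\hat\beta_\Gamma(\zeta_\Gamma)-\hat\beta_\Gamma(\psi)\big).
\]
By density, $\xi_\Gamma\in\partial\hat\beta_\Gamma(\psi)$ almost everywhere. The previous bounds give $\n{\xi_\Gamma}_\Gamma\le Cd$.
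\end{proof}

\begin{proof}[Proof of Lemma~\ref{L2}]
We use the regularity theorem for the Stokes problem with slip \cite{BdV}. It states that if $\bz\in\Vs$ satisfies $\iO2\D\bz:\D\by=\iO\mathbf f_0\cdot\by+\iG g_0y_\tau$ for all $\by\in\Vs$, with $\mathbf f_0\in L^2$ and $g_0\in H^{1/2}(\Gamma)$, then
\[
\n\bz_{H^2}\le C\big(\n{\mathbf f_0}+\n{g_0}_{H^{1/2}}+\n\bz_{H^1}\big).
\]

Assume first that $\bz\in H^2$, and allow $g\in H^{1/2}(\Gamma)$. For $\by\in\Vs$, we test the equation with $\mathbb P(\by/\nu)=\by/\nu-\nabla q$. Here $\Delta q=\by\cdot\nabla\nu^{-1}$ and $\dn q=0$, so that
\[
\n{\nabla q}_{W^{1,4/3}}+\n{\ds q}_\Gamma\le CL^{1/2}\n\by.
\]
We obtain
\[
\Big|\iO2\D\bz:\D\by-\iG\frac{g-\gamma z_\tau}\nu\,y_\tau\Big|\le C\Big(\n{\mathbf f}+L^{1/2}\big(\n\bz_{W^{1,4}}+\n g_\Gamma\big)\Big)\n\by.
\]
Functions in $H^1(\Gamma)$ are multipliers of $H^{1/2}(\Gamma)$. The Riesz representation theorem, the quoted estimate and interpolation of $\n\bz_{W^{1,4}}$ therefore give
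\[
\n\bz_{H^2}\le C\big(\n{\mathbf f}+\n g_{H^{1/2}}+L^{1/2}\n g_\Gamma+L\n\bz_{H^1}\big).
\]
This estimate is uniform for the viscosities $1-r+r\nu$, $r\in[0,1]$. The method of continuity thus shows that $\bz\in H^2$ whenever $(\mathbf f,g)\in L^2\times H^{1/2}(\Gamma)$. For $g\in H^1(\Gamma)$, the claim follows from $\n g_{H^{1/2}}\le C(L^{1/2}\n g_\Gamma+L^{-1/2}\n{\ds g}_\Gamma)$.
\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{AGGi} H.~Abels, H.~Garcke, and A.~Giorgini. Global regularity and asymptotic stabilization for the incompressible Navier--Stokes--Cahn--Hilliard model with unmatched densities. \emph{Math. Ann.}, 389:1267--1321, 2024.
\bibitem{AGG} H.~Abels, H.~Garcke, and G.~Gr\"un. Thermodynamically consistent, frame indifferent diffuse interface models for incompressible two-phase flows with different densities. \emph{Math. Models Methods Appl. Sci.}, 22:1150013, 2012.
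\bibitem{BdV} H.~Beir\~ao da Veiga. Regularity for Stokes and generalized Stokes systems under nonhomogeneous slip-type boundary conditions. \emph{Adv. Differential Equations}, 9:1079--1114, 2004.
\bibitem{Br} H.~Brezis. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.
\bibitem{BG} H.~Brezis and T.~Gallou\"et. Nonlinear Schr\"odinger evolution equations. \emph{Nonlinear Anal.}, 4:677--681, 1980.
\bibitem{CFL} P.~Colli, T.~Fukao, and K.~F. Lam. On a coupled bulk-surface Allen--Cahn system with an affine linear transmission condition and its approximation by a Robin boundary condition. \emph{Nonlinear Anal.}, 184:116--147, 2019.
\bibitem{CKSS} P.~Colli, P.~Knopf, G.~Schimperna, and A.~Signori. Two-phase flows through porous media described by a Cahn--Hilliard--Brinkman model with dynamic boundary conditions. \emph{J. Evol. Equ.}, 24:85, 2024.
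\bibitem{DLLY} S.~Ding, Y.~Li, Z.~Lin, and Y.~Yan. Well-posedness of Navier--Stokes/Cahn--Hilliard equations modeling the dynamics of contact line in a channel. Preprint, 2024.
\bibitem{GGM} C.~G. Gal, M.~Grasselli, and A.~Miranville. Cahn--Hilliard--Navier--Stokes systems with moving contact lines. \emph{Calc. Var. Partial Differential Equations}, 55:50, 2016.
\bibitem{GGP} C.~G. Gal, M.~Grasselli, and A.~Poiatti. Allen--Cahn--Navier--Stokes--Voigt systems with moving contact lines. \emph{J. Math. Fluid Mech.}, 25:89, 2023.
\bibitem{GGW} C.~G. Gal, M.~Grasselli, and H.~Wu. Global weak solutions to a diffuse interface model for incompressible two-phase flows with moving contact lines and different densities. \emph{Arch. Ration. Mech. Anal.}, 234:1--56, 2019.
\bibitem{GK} A.~Giorgini and P.~Knopf. Two-phase flows with bulk-surface interaction: thermodynamically consistent Navier--Stokes--Cahn--Hilliard models with dynamic boundary conditions. \emph{J. Math. Fluid Mech.}, 25:65, 2023.
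\bibitem{GMT} A.~Giorgini, A.~Miranville, and R.~Temam. Uniqueness and regularity for the Navier--Stokes--Cahn--Hilliard system. \emph{SIAM J. Math. Anal.}, 51:2535--2574, 2019.
\bibitem{GOW} M.~Grasselli, B.~Ouyang, and H.~Wu. Well-posedness of strong solutions for a thermodynamically consistent diffuse-interface model for incompressible two-phase flows with a soluble surfactant. arXiv:2610.10009, 2026.
\bibitem{HS} C.~Huh and L.~E. Scriven. Hydrodynamic model of steady movement of a solid/liquid/fluid contact line. \emph{J. Colloid Interface Sci.}, 35:85--101, 1971.
\bibitem{KLam} P.~Knopf and K.~F. Lam. Convergence of a Robin boundary approximation for a Cahn--Hilliard system with dynamic boundary conditions. \emph{Nonlinearity}, 33:4191--4235, 2020.
\bibitem{KL} P.~Knopf and C.~Liu. On second-order and fourth-order elliptic systems consisting of bulk and surface PDEs: well-posedness, regularity theory and eigenvalue problems. \emph{Interfaces Free Bound.}, 23:507--533, 2021.
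\bibitem{KLW} P.~Knopf, M.~Lv, and H.~Wu. Global quasi-strong solutions to the Voigt regularization of a diffuse interface model for incompressible two-phase flows with bulk-surface interaction. arXiv:2608.25578, 2026.
\bibitem{LYY} Y.~Li, Y.~Yan, and X.~Yin. Exponential stability of strong solutions to the Navier--Stokes/Allen--Cahn system with moving contact lines. arXiv:2503.08334, 2025.
\bibitem{MR} N.~Masmoudi and F.~Rousset. Uniform regularity for the Navier--Stokes equation with Navier boundary condition. \emph{Arch. Ration. Mech. Anal.}, 203:529--575, 2012.
\bibitem{MZ} A.~Miranville and S.~Zelik. The Cahn--Hilliard equation with singular potentials and dynamic boundary conditions. \emph{Discrete Contin. Dyn. Syst.}, 28:275--310, 2010.
\bibitem{QWS} T.~Qian, X.-P. Wang, and P.~Sheng. A variational approach to moving contact line hydrodynamics. \emph{J. Fluid Mech.}, 564:333--360, 2006.
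\bibitem{St} J.~Stange. Global well-posedness of strong solutions to a bulk-surface Navier--Stokes--Cahn--Hilliard model with non-degenerate mobilities in two dimensions. arXiv:2511.06847, 2025.
\end{thebibliography}}
\end{document}
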